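\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mon}{\vec{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Reg}{\mathcal{R}}

\begin{document}

\title[Critical Coupling for BGW and HCIZ Integrals]{The Critical Coupling for the Topological Expansion of Oscillatory BGW and HCIZ Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
This paper concerns the range of complex couplings on which two unitary matrix integrals have a topological expansion. They are the Br\'ezin-Gross-Witten (BGW) integral
\begin{equation}
I_N^{(1)}=\int_{\mathrm U(N)}e^{\sqrt z N\Tr(AU+BU^{-1})}\,\mathrm dU
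\end{equation}
and the Harish-Chandra/Itzykson-Zuber (HCIZ) integral
\begin{equation}
I_N^{(2)}=\int_{\mathrm U(N)}e^{zN\Tr AUBU^{-1}}\,\mathrm dU,
\end{equation}
taken against Haar probability measure. The first is an entire function of $z$ and the eigenvalues $a_i$ of $AB$. The second is an entire function of $z$ and the eigenvalues $a_i,b_j$ of $A,B$. Following \cite{Novak}, we drop the superscript in statements about both integrals and put $F_N=\log I_N$. We write $\D_N(\varepsilon)$ for the polydisc where $|z|\le\varepsilon$ and all these eigenvalues have modulus at most $1$, and $\|\cdot\|_\varepsilon$ for the sup norm on it.

The main theorem of Novak \cite[Theorem 1.2]{Novak} states that, for some $\varepsilon\in(0,\frac2{27})$, neither integral vanishes on $\D_N(\varepsilon)$ and
\begin{equation}\label{eqn:Expansion}
F_N\sim\sum_{g=0}^\infty N^{2-2g}F_{Ng},\qquad N\to\infty,
\end{equation}
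uniformly there, where $F_{Ng}$ is a generating function for monotone Hurwitz numbers of genus $g$. No value of $\varepsilon$ is given.

We find the optimal value. The expansion \eqref{eqn:Expansion} holds for both integrals whenever
\begin{equation}
\varepsilon<\frac{\lambda^2}4=0.1098\ldots,
\end{equation}
and it fails for every $\varepsilon>\lambda^2/4$. Here $\lambda=0.6627\ldots$ is the \emph{Laplace limit}, familiar from Kepler's equation and defined by
\begin{equation}\label{eqn:Laplace}
\coth X_*=X_*,\qquad X_*=\sqrt{1+\lambda^2}.
\end{equation}

\subsection{Background}
Individual Maclaurin coefficients of $F_N$ are well understood at large $N$, through the work of Collins \cite{Collins} and of Goulden, Guay-Paquet and Novak \cite{GGN}. For real parameters the free energy itself is accessible by large deviations \cite{GZ} and by loop equations \cite{CGM,GN}. For complex parameters one must first show that the zeros of $I_N$ stay away from $z=0$.

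It is proved in \cite{GGN} that a zero-free disc of radius $R$ implies convergence of $N^{-2}F_N^{(2)}$ for $|z|<\min(R,\frac1{54})$. The full expansion is the subject of \cite{Novak20,Novak}; the argument of \cite{Novak} also works below $\frac1{54}$. These papers control $F_{Ng}$ by summing Hurwitz numbers without their signs. The resulting series have radius of convergence between $\frac1{54}$ and $\frac2{27}$, and the latter value is conjectured to be exact \cite{Novak24}. To pass $\frac2{27}$ one has to use the cancellation in $F_{Ng}$.

The obstruction that we meet at $\lambda^2/4$ cannot be seen in the series \eqref{eqn:Expansion}. It already occurs in the BGW integral with trivial field, where the series reduces to $N^2z$. At $z=-\lambda^2/4$ a correction which was exponentially small ceases to be so. For the trivial field, this instanton and the resulting complex phase diagram are known in the physics literature \cite{AMM,CGKT}. What has to be shown is that no external field does worse.

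\subsection{Result}
For a probability measure $\mu$ on the closed unit disc $\overline{\mathbb D}$, let $m_k(\mu)=\int x^k\,\mathrm d\mu$, and let $m_\alpha(\mu)=\prod_im_{\alpha_i}(\mu)$ for a Young diagram $\alpha$ with $\ell(\alpha)$ rows. Define
\begin{equation}
\begin{split}
F_g^{(1)}&=\sum_{d=1}^\infty\frac{z^d}{d!}\sum_{\alpha\vdash d}(-1)^{\ell(\alpha)+d}\mon_g(\alpha)\,m_\alpha(\mu),\\
F_g^{(2)}&=\sum_{d=1}^\infty\frac{z^d}{d!}\sum_{\alpha,\beta\vdash d}(-1)^{\ell(\alpha)+\ell(\beta)}\mon_g(\alpha,\beta)\,m_\alpha(\mu)m_\beta(\nu).
\end{split}
\end{equation}
Here $\mon_g(\alpha)$ and $\mon_g(\alpha,\beta)$ are the connected monotone single and double Hurwitz numbers, normalized as in \cite{Novak}. Convergence always refers to the outer sum. Taking $\mu,\nu$ to be the empirical distributions of the $a_i$ and the $b_j$ gives the series $F_{Ng}$.

Let $\varepsilon_m$ be the supremum of those $\varepsilon$ for which $I_N^{(m)}$ has no zero in $\D_N(\varepsilon)$ for all large $N$.

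\begin{thm}\label{thm:Main}
We have
\begin{equation*}
\varepsilon_1=\frac{\lambda^2}4=0.1098\ldots\qquad\text{and}\qquad 0.1344\ldots=\frac1{2(1+e)}\le\varepsilon_2\le\frac14.
\end{equation*}
If $\varepsilon<\varepsilon_m$, then each $F_{Ng}^{(m)}$ converges on $\D_N(\varepsilon)$, is bounded there uniformly in $N$, and for every $k\ge0$
\begin{equation*}
\bigg\|F_N^{(m)}-\sum_{g=0}^kN^{2-2g}F_{Ng}^{(m)}\bigg\|_\varepsilon=O(N^{-2k}).
\end{equation*}
If $\varepsilon>\lambda^2/4$, then $I_N^{(1)}$ has a zero in $\D_N(\varepsilon)$ for every large $N$.
\end{thm}

In genus zero we also obtain the exact radius for the HCIZ integral.

\begin{thm}\label{thm:Planar}
For all $\mu,\nu$, the series $F_0^{(2)}$ converges for $|z|<\frac14$ and satisfies $|F_0^{(2)}|\le|z|$. For no $\rho>\frac14$ do the series $F_{N0}^{(2)}$ converge with $\sup_N\|F_{N0}^{(2)}\|_\rho<\infty$.
\end{thm}

We expect that $\varepsilon_2=\frac14$, but we have not proved this. Also, the radii in Theorem \ref{thm:Main} are asymptotic: we give no explicit threshold for $N$, and we do not decide what happens at $\varepsilon=\lambda^2/4$. Shrinking $\varepsilon$ to accommodate finitely many $N$ recovers the statement of \cite{Novak} for all $N$. From that paper we use only algebraic formulas for Maclaurin coefficients.

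\section{Finite $N$}
In this section the rank is finite. We interpret zeros of $I_N$ as failures of an interpolation problem, and show that a zero-free polydisc for the HCIZ integral in rank $n$ produces a larger one in rank $n+1$. We then compute some coefficients of the fieldless BGW free energy.

\subsection{Determinantal form}
For $A,B\in\C^n$, regarded as diagonal matrices, put
\begin{equation}
\sigma_n(A;B)=\int_{\mathrm U(n)}e^{\Tr AUBU^{-1}}\,\mathrm dU,
\end{equation}
so that $I_N^{(2)}=\sigma_N(zNa;b)$. Let $Q_B(y)=\prod_j(y-b_j)$, and let $V_A$ be the $n$-dimensional space of solutions of $\prod_i(\partial_y-a_i)f=0$. Divisibility below is in the ring of entire functions.

\begin{lem}\label{lem:Interpolation}
\begin{enumerate}
\item $\sigma_n(A;B)=0$ if and only if $Q_B$ divides a nonzero member of $V_A$.
\item For $B'\in\C^{n-1}$, the function $Q_{B'}(y)\sigma_n(A;B',y)$ belongs to $V_A$. If it is nonzero, it spans the members of $V_A$ divisible by $Q_{B'}$.
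\item Let $f(x)=\sum_kx^k/k!^2$ and $x_i=zN^2a_i$. If $I_N^{(1)}=0$, then $\prod_i(x-x_i)$ divides a nonzero function $f_0f+f_1xf'$, where $f_0,f_1$ are polynomials of degrees at most $\frac{N-1}2$ and $\frac{N-2}2$.
\end{enumerate}
\end{lem}

\begin{proof}
By the formula of \cite{HC,IZ}, $\sigma_n$ is a nonzero constant times $\det[e^{a_ib_j}]/\Delta(A)\Delta(B)$, where $\Delta$ is the Vandermonde product. This ratio is a determinant of divided differences, a form which remains valid for repeated points. Part (1) and the first claim of (2) follow. If the subspace in (2) had dimension at least two, then (1) would give $\sigma_n(A;B',y)=0$ for every $y$.

The character expansion \cite[Theorem 2.2]{Novak} and the dimension formulas show that $I_N^{(1)}$ is a nonzero constant times
\begin{equation*}
\sum_{h_1>\dots>h_N\ge0}\frac{\Delta(h)}{\prod_jh_j!^2}\,\frac{\det[x_i^{h_j}]}{\Delta(x)}=\pm\frac{\det[(\theta^{j-1}f)(x_i)]}{\Delta(x)},\qquad\theta=x\partial_x.
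\end{equation*}
If this vanishes, a nontrivial combination of the independent functions $f,\theta f,\dots,\theta^{N-1}f$ is divisible by $\prod_i(x-x_i)$. Since $\theta^2f=xf$, the combination has the form stated in (3).
\end{proof}

\subsection{A Rolle lemma}
The operator $\partial_y-a$ maps $V_{(A,a)}$ to $V_A$. The next lemma describes its effect on zeros. As in Jack's lemma \cite{Jack}, the estimate is made at an extremal boundary point.

\begin{lem}\label{lem:Rolle}
Let $Q$ be monic of degree $n\ge1$ with zeros in $\mathbb D$, and let $g$ be holomorphic and nonvanishing near $\overline{\mathbb D}$. Let $-c$ be the minimum of $\Re(yg'/g)$ on $\overline{\mathbb D}$, attained at $y_0$ with $|y_0|=1$. If $c+|a|<n/2$, then
\begin{equation*}
(\partial_y-a)(Qg)=Zg_1,
\end{equation*}
where $Z$ is monic of degree $n-1$ with zeros in $\mathbb D$, the function $g_1$ is nonvanishing on $\overline{\mathbb D}$, and
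\begin{equation*}
\Re\frac{y_0g_1'(y_0)}{g_1(y_0)}\le-c+\frac{|a|}{n/2-c}.
\end{equation*}
\end{lem}

\begin{proof}
Put $h=c+yg'/g$ and
\begin{equation*}
H=\frac{y(\partial_y-a)(Qg)}{Qg}=\frac{yQ'}Q+h-c-ay.
\end{equation*}
Choose $r<1$ larger than the moduli of the zeros of $Q$. Since $\Re\frac y{y-b}\ge\frac12$ for $|y|>|b|$,
\begin{equation}\label{eqn:Accretive}
\Re H\ge\eta:=n/2-c-|a|>0,\qquad r\le|y|\le1.
\end{equation}
By the argument principle $QH$ has exactly $n$ zeros in $\overline{\mathbb D}$, all in $|y|<r$, and one of them is $0$. Thus $QH=yZu$ with $u$ nonvanishing on $\overline{\mathbb D}$, and $g_1=gu$. It remains to bound $\Re(y_0u'(y_0)/u(y_0))$. By continuity we may assume $a\neq0$.

We have $h(y)=\int\frac{\tau+y}{\tau-y}\Re h(\tau)\,\mathrm d\tau$ for normalized arclength on the circle, with $0\le\Re h(\tau)=O(|\tau-y_0|^2)$. Let $\tilde h$ be a Riemann sum for this integral, with $K$ nodes $\tau_j\ne y_0$ of positive weight. As the mesh tends to zero, $\tilde h\to h$ locally uniformly in $\mathbb D$. Also $\tilde h(y_0)\to h(y_0)$ and $\tilde h'(y_0)\to h'(y_0)$, because the corresponding integrands are continuous.

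Replacing $h$ by $\tilde h$ gives a rational function $\tilde H$ which satisfies \eqref{eqn:Accretive} away from its poles. Hence
\begin{equation*}
Q\tilde H=\tilde Z\tilde u,\qquad\tilde u=-a\,\frac{\prod_{j=0}^K(y-z_j)}{\prod_{j=1}^K(y-\tau_j)},
\end{equation*}
where $\tilde Z$ is monic of degree $n$ with zeros in $|y|<r$, and all $|z_j|>1$. Jensen's formula on $|y|=r$ gives $|a|\prod_j|z_j|=|\tilde u(0)|\ge\eta$. Now
\begin{equation*}
\Re\frac{y_0}{y_0-\tau_j}=\frac12,\qquad\Re\frac{y_0}{y_0-z_j}\le\frac1{1+|z_j|}=\frac12-\frac12\tanh\Big(\frac12\log|z_j|\Big).
\end{equation*}
Since $\tanh$ is subadditive on $[0,\infty)$,
\begin{equation*}
\Re\frac{y_0\tilde u'(y_0)}{\tilde u(y_0)}\le\frac1{1+\prod_j|z_j|}\le\frac{|a|}{|a|+\eta}=\frac{|a|}{n/2-c}.
\end{equation*}
By Hurwitz's theorem $\tilde Z\to yZ$, so the inequality passes to $u$.
\end{proof}

\subsection{Growth of the zero-free polydisc}
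Call $A\in\C^n$ \emph{$c$-regular} if
\begin{equation}\label{eqn:Regular}
\sigma_n(A;B)\ne0\quad\text{and}\quad\Re\big(b_j\partial_{b_j}\log\sigma_n(A;B)\big)\ge-c
\end{equation}
for all $j$ and all $B\in\overline{\mathbb D}^n$. Let $\Reg(n,R,c)$ be the statement that every $A\in\C^n$ with $\max_i|a_i|\le R$ is $c$-regular.

\begin{thm}\label{thm:Growth}
Suppose that $\Reg(n,R,c)$ holds, that $R'\ge R>0$, and that
\begin{equation*}
c'+R'<\frac n2,\qquad c+\frac{R'}{n/2-c'}<c'.
\end{equation*}
Then $\Reg(n+1,\bar R,c')$ holds with $\bar R=R\,(R'/R)^{1/(n+1)}$.
\end{thm}

\begin{proof}
We first show that $(A,a)$ is $c'$-regular whenever $A$ is $c$-regular and $|a|\le R'$. Consider the set of $r\in(0,1]$ such that the rank $n+1$ version of \eqref{eqn:Regular} holds, with constant $c'$, for $B\in(r\overline{\mathbb D})^{n+1}$. This set contains all small $r$. It is closed, because the inequality bounds $|\sigma_{n+1}|$ from below when integrated along rays.

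Let $r$ belong to the set, let $B'\in(r\mathbb D)^n$, and put $g(y)=\sigma_{n+1}(A,a;B',y)$. Let $-c''\ge-c'$ be the minimum of $\Re(yg'/g)$ on $|y|\le r$. Apply Lemma \ref{lem:Rolle} on this disc, noting that rescaling replaces $a$ by $ra$. We obtain $(\partial_y-a)(Q_{B'}g)=Q_{B''}g_1$ with $B''\in(r\mathbb D)^{n-1}$. This function lies in $V_A$, so $g_1$ is proportional to $\sigma_n(A;B'',y)$ by Lemma \ref{lem:Interpolation}. Regularity of $A$ and Lemma \ref{lem:Rolle} now give
\begin{equation*}
c''\le c+\frac{R'}{n/2-c'}<c'.
\end{equation*}
By continuity and symmetry, this improved constant is valid for all $j$ on the closed polydisc. Our set is therefore open as well, and contains $r=1$.

We now share the gain among the coordinates of $A\in\C^{n+1}$, using the logarithmic convexity of domains of convergence. Fix $B$ and $j$. The functions $1/\sigma_{n+1}$ and $\phi=\exp(-b_j\partial_{b_j}\log\sigma_{n+1})$ are holomorphic near each of the $n+1$ closed polydiscs having one radius $R'$ and all other radii $R$, and $|\phi|\le e^{c'}$ on each. Take the geometric mean of the $n+1$ Cauchy estimates for a given Maclaurin coefficient.

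For $1/\sigma_{n+1}$, using slightly enlarged radii, this shows that the series converges on the closed polydisc of radius $\bar R$. Hence $\sigma_{n+1}$ has no zero there. For $\phi^k$ it gives $|\phi(A)|^k\le e^{kc'}\prod_i(1-|a_i|/\bar R)^{-1}$ in the interior. Letting $k\to\infty$ yields $|\phi|\le e^{c'}$.
\end{proof}

\begin{thm}\label{thm:Base}
$\Reg(n,n/200,n/8)$ holds for every $n\ge1$.
\end{thm}

\begin{proof}
This is clear for $\sigma_1=e^{ab}$. For the inductive step take $R'=\frac n{200}(1+\frac1n)^{n+1}\le\frac n{50}$ and $c'=\frac{n+1}8\le\frac n4$ in Theorem \ref{thm:Growth}. Then $R'/(n/2-c')\le\frac2{25}<\frac18$.
\end{proof}

\subsection{The fieldless BGW integral}
For eigenvalues in $\overline{\mathbb D}$, the integrands show that $\log|I_N|\le N^2\max(|z|,2\sqrt{|z|})$. If, for given eigenvalues, $I_N$ has no zero in $|z|\le\rho$, the Borel-Carath\'eodory inequality for coefficients therefore gives
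\begin{equation}\label{eqn:BC}
\big|[z^d]F_N\big|\le C_\rho N^2\rho^{-d},\qquad d\ge1,
\end{equation}
where $C_\rho$ depends only on $\rho$. We shall test this on the BGW integral $L_N$ with all $a_i=1$.

\begin{lem}\label{lem:Fieldless}
For $N<d\le2N+1$,
\begin{equation*}
[z^d]\log L_N=(-1)^{d-N}\frac{N^{2d}}{d!^2}\binom{2d-2}{d-N-1}.
\end{equation*}
\end{lem}

\begin{proof}
Put $x=N^2z$ and write $\mathsf J_k$ for the Bessel function $\mathsf J_k(2\sqrt x)$. The Geronimo-Case/Borodin-Okounkov formula \cite{GC,BO} states that $L_N=e^x\det(1-\mathsf H^2)$, where $\mathsf H$ is the Hankel matrix $[\mathsf J_{N+1+i+j}]_{i,j\ge0}$. Hence
\begin{equation*}
\log L_N=x-\sum_{k\ge1}k\,\mathsf J_{N+k}^2+O(x^{2N+2}).
\end{equation*}
By the classical series for a product of Bessel functions \cite[\S10.8]{DLMF}, we have $[x^d]\mathsf J_k^2=d!^{-2}[t^{d-k}](1-t)^{2d}$. So the coefficient of $x^d$ in the sum over $k$ is $d!^{-2}[t^{d-N}]\,t(1-t)^{2d-2}$.
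\end{proof}

\section{Infinite $N$}
In this section we study the objects that remain in the limit. After recalling the stable coefficients, we prove Theorem \ref{thm:Planar} together with a gradient bound. We then prove the inequality which singles out the Laplace limit.

\subsection{Stable coefficients}
Define
\begin{equation}
R_d(\hbar)=R_d(\hbar;\mu,\nu)=\sum_{g\ge0}\hbar^{2g}[z^d]F_g.
\end{equation}
We use the following facts, from \cite{GGN} for $m=2$ and from \cite[Theorems 2.5, 3.1 and 4.2]{Novak} for both integrals. First, when $\mu,\nu$ are the empirical eigenvalue distributions,
\begin{equation}\label{eqn:Stable}
[z^d]F_N=N^2R_d(1/N),\qquad d\le N.
\end{equation}
Second, the coefficient of $z^d$ in $\exp\sum_kz^k\hbar^{-2}R_k(\hbar)$ is a linear combination of terms
\begin{equation*}
\hbar^{-j}\prod_{\Box\in\gamma}(1+\hbar c(\Box))^{-1},\qquad\gamma\vdash d,\quad j\ge0,
\end{equation*}
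with coefficients independent of $\hbar$, where $c(\Box)$ denotes content. Taking the logarithm, we see that $R_d$ is rational and is $O(\hbar^2)$ at infinity. It is regular at $0$ by definition. Consequently
\begin{equation}\label{eqn:Denominator}
R_d(\hbar)\prod_{j=1}^{d-1}(1-j^2\hbar^2)^d\quad\text{is a polynomial of degree at most }2d^2.
\end{equation}
Third, $\sum_d\frac{z^d}{d!}\sum_{\alpha,\beta\vdash d}\mon_0(\alpha,\beta)$ converges for $|z|<\frac1{54}$, by \cite[\S3]{GGN}.

\subsection{Planar equations}
Through Section \ref{sec:Gradient} we consider only the HCIZ integral. Define its planar gradient by
\begin{equation}
p(x)=p(x;z,\mu,\nu)=\frac1z\sum_{k\ge1}kx^{k-1}\frac{\partial F_0}{\partial m_k(\mu)}.
\end{equation}
This series converges on any given disc in $x$ once $|z|$ is small. By \eqref{eqn:Stable}, for each fixed $d$,
\begin{equation}\label{eqn:GradientLimit}
[z^d]\,N^{-1}\partial_{a_i}F_N=[z^d]\,zp(a_i)+O(N^{-2})
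\end{equation}
uniformly in the eigenvalues. The same holds for $b_j$ with $\mu$ and $\nu$ exchanged.

Write $G_\mu(x)=\int(x-a)^{-1}\mathrm d\mu(a)$, so that $\Re xG_\mu(x)\ge\frac12$ for $|x|>1$. The symbol $\oint$ denotes a counterclockwise integral divided by $2\pi i$. The next lemma is a form of the known description of the planar limit by two mutually inverse functions \cite{Matytsin,ZJ}. We include a proof.

\begin{lem}\label{lem:PlanarEquations}
There is a function $q(y)$, holomorphic in $|y|\le2$ and in small $z$, such that for $|x|,|y|\le2$ and small $z$,
\begin{equation}\label{eqn:PlanarEquations}
\begin{split}
p(x)&=\oint_{|s|=2}\log\big(sG_\nu(s)+zs(q(s)-x)\big)\,\mathrm ds,\\
q(y)&=\oint_{|s|=2}\log\big(sG_\mu(s)+zs(p(s)-y)\big)\,\mathrm ds.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Let $\nabla$ be the matrix of operators $\nabla_{ij}=N^{-1}\partial/\partial A_{ji}$. Differentiating under the integral gives $N^{-1}\Tr\nabla^kI_N=z^km_k(\nu)I_N$. For a polynomial $h$ we have
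\begin{equation*}
\nabla h(A)=(\partial_\mu h)(A),\qquad\partial_\mu h(x)=\int\frac{h(x)-h(a)}{x-a}\,\mathrm d\mu(a),
\end{equation*}
whereas $\nabla m_k(\mu)=N^{-2}kA^{k-1}$. Thus $\nabla F_N=zp(A)+O(N^{-2})$, and by induction $I_N^{-1}\nabla^kI_N=(Y^k1)(A)+O(N^{-2})$ with $Y=zp+\partial_\mu$. Here the error terms are understood coefficientwise in $z$, $A$ and the moments. Empirical measures are dense, so for all $\mu,\nu$,
\begin{equation*}
\int Y^k1\,\mathrm d\mu=z^km_k(\nu).
\end{equation*}

Fix a large absolute constant $r$, take $z$ small, and put $\eta(x)=G_\mu(x)+zp(x)$. On $|x|=r$, let $[\,\cdot\,]_+$ and $[\,\cdot\,]_-$ select the nonnegative and the negative powers of $x$. Then $[\eta h]_+=Yh$ and $[\eta h]_-=\int h(a)(x-a)^{-1}\mathrm d\mu(a)$. For small $t$, the function $h=\exp(-[\log(1-t\eta)]_+)$ satisfies
\begin{equation*}
(1-t\eta)h=\exp[\log(1-t\eta)]_-.
\end{equation*}
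The nonnegative powers give $h=(1-tY)^{-1}1$, and the coefficient of $1/x$ gives $-t\int h\,\mathrm d\mu=\oint\log(1-t\eta)\,\mathrm dx$. Therefore
\begin{equation}\label{eqn:Moments}
\frac1{k+1}\oint\eta^{k+1}\,\mathrm dx=z^km_k(\nu),\qquad k\ge0.
\end{equation}

On $r/2\le|x|\le2r$ we have $1/\eta=x+O(1)$, with an absolute implied constant. So $\eta$ has an inverse $x(\eta)=1/\eta+O(1)$ near $|\eta|=1/r$, holomorphic in $z$. Integration by parts turns \eqref{eqn:Moments} into $\oint x(\eta)\eta^k\,\mathrm d\eta=z^km_k(\nu)$. Hence
\begin{equation*}
x(\eta)=\int\frac{\mathrm d\nu(b)}{\eta-zb}+\tilde q(\eta),
\end{equation*}
where $\tilde q$ is holomorphic and $O(1)$ on $|\eta|\le1/r$. With $y=\eta/z$ and $q(y)=\tilde q(zy)$, the correspondence between $x$ and $y$ reads
\begin{equation}\label{eqn:Curve}
zy=G_\mu(x)+zp(x),\qquad zx=G_\nu(y)+zq(y).
\end{equation}

For $|x_0|\le2$ the function $zy(x-x_0)$ is close to $1$ on this annulus. Integrating by parts, and recalling that $y\mapsto x$ reverses the orientation of the contour,
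\begin{equation*}
\oint\log\big(zy(x-x_0)\big)\,\mathrm dy=\oint\frac{y(x)}{x-x_0}\,\mathrm dx=p(x_0).
\end{equation*}
By \eqref{eqn:Curve} this is the first equation of \eqref{eqn:PlanarEquations} on a large contour. We may shrink the contour to $|y|=2$, because $\Re yG_\nu(y)\ge\frac12$ and the other term in the logarithm is $O(1/r)$. The second equation follows in the same way.
\end{proof}

\subsection{A trace inequality}
The constant $\frac14$ comes from the following bound.

\begin{lem}\label{lem:Trace}
Let $R>1$, and let $f$ be holomorphic near $|y|\le R$ with $|yf(y)|<\frac12$ there. For every probability measure $\nu$ on $\overline{\mathbb D}$,
\begin{equation*}
\bigg|\oint_{|y|=R}\log\big(yG_\nu(y)-yf(y)\big)\,\mathrm dy\bigg|\le1.
\end{equation*}
\end{lem}

\begin{proof}
Sweeping $\nu$ to the unit circle does not change $G_\nu$ outside it. By approximation we may then assume that $\nu$ has finitely many atoms $b_1,\dots,b_l$, all on the circle. The function $y(G_\nu-f)$ has positive real part for $1\le|y|\le R$ away from its poles. So it has exactly $l$ zeros $\zeta$ in $|y|\le R$, all in $\mathbb D$, and one of them is $0$. After adding a small constant to $f$ we may assume that they are simple. The integral equals $\sum b_j-\sum\zeta$.

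Let $B$ be the unitary operator of multiplication by the coordinate on $L^2(\nu)$. The vectors $v_\zeta=(\zeta-B)^{-1}\mathbf 1$ form a basis. With $\omega(y)=2yf(y)$, we have $\omega(\zeta)=2\zeta G_\nu(\zeta)$ at each zero, and partial fractions give
\begin{equation*}
2\langle v_\zeta,v_\xi\rangle=\frac{1-\omega(\zeta)\overline{\omega(\xi)}}{1-\zeta\bar\xi}+\frac{(1-\omega(\zeta))(1-\overline{\omega(\xi)})}{1-\zeta\bar\xi}.
\end{equation*}
The two terms define Hermitian forms $\Gamma$ and $\Gamma'$ on $L^2(\nu)$ with $\Gamma+\Gamma'=2\langle\cdot,\cdot\rangle$. The form $\Gamma$ is positive semidefinite by Pick's theorem, and $\Gamma'$ is positive definite.

Let $Mv=Bv+\Gamma(v,v_0)\mathbf 1$. Since $\Gamma(v_\zeta,v_0)=1$, we have $Mv_\zeta=\zeta v_\zeta$. Taking traces shows that $\sum\zeta-\sum b_j=\Gamma(\mathbf 1,v_0)$. By the Cauchy-Schwarz inequality,
\begin{equation*}
\Big|\sum b_j-\sum\zeta\Big|^2\le\Gamma(\mathbf 1,\mathbf 1)=2-\Gamma'(\mathbf 1,\mathbf 1).
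\end{equation*}
It remains to prove that $\Gamma'(\mathbf 1,\mathbf 1)\ge1$. On the basis vectors one checks that $\Gamma'(v_0,v_0)=1$ and
\begin{equation*}
\Gamma'(v,v')-\Gamma'(Mv,Mv')=\Gamma'(v,v_0)\overline{\Gamma'(v',v_0)}.
\end{equation*}
Complete $v_0$ to a $\Gamma'$-orthonormal basis $v_0,e_2,\dots,e_l$. Then each $Me_j$ is a $\Gamma'$-unit vector. Moreover $Bv_0=-\mathbf 1$, and $Be_j$ differs from $Me_j$ by a multiple of $\mathbf 1$. Hadamard's inequality gives $1=|\det B|^2\le\Gamma'(\mathbf 1,\mathbf 1)$.
\end{proof}

\subsection{The planar gradient bound}\label{sec:Gradient}

\begin{thm}\label{thm:Gradient}
For $|x|\le1$ the series $p(x)$ converges in $|z|<\frac14$, and $|p(x)|\le1$.
\end{thm}

\begin{proof}
Fix $\rho<\frac14$ and $R\in(1,2)$ with $\rho R(R+1)<\frac12$. Starting from $p_0=q_0=0$, define $p_{k+1},q_{k+1}$ by inserting $q_k,p_k$ in the right sides of \eqref{eqn:PlanarEquations} and integrating over $|s|=R$. By Lemma \ref{lem:Trace} and induction, all iterates are holomorphic and bounded by $1$ for $|z|\le\rho$ and $|x|,|y|\le R$. In \eqref{eqn:PlanarEquations} the unknown functions on the right are multiplied by $z$. Hence $p_k\equiv p$ and $q_k\equiv q$ modulo $z^k$. Cauchy's estimates now show that $p_k\to p$ for $|z|<\rho$.
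\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Planar}]
By homogeneity $\partial_zF_0=\int xp(x)\,\mathrm d\mu(x)$, so the first claim follows from Theorem \ref{thm:Gradient}.

Suppose that $\sup_N\|F_{N0}\|_\rho<\infty$. Then $|[z^d]F_0|\le C\rho^{-d}$ for all $\mu,\nu$, by density. Take $\nu=\frac12(\delta_1+\delta_{-1})$ and $\mu=(1-t)\delta_{-1}+t\delta_1$. The coefficient $[z^d]F_0$ is a polynomial of degree at most $d$ in $t$. By Markov's inequality its derivative at $t=0$ is at most $2d^2C\rho^{-d}$ in modulus, so $\partial_tF_0|_{t=0}$ converges for $|z|<\rho$.

For $\mu=\delta_{-1}$, the second equation of \eqref{eqn:PlanarEquations} gives $q=-1$. Then \eqref{eqn:Curve} gives $p=(\sqrt{1+4\theta^2}-1)/(2\theta)$ with $\theta=z(x+1)$. Thus
\begin{equation*}
\partial_tF_0\big|_{t=0}=z\int_{-1}^1p(x)\,\mathrm dx=\int_0^{2z}\frac{\sqrt{1+4\theta^2}-1}{2\theta}\,\mathrm d\theta,
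\end{equation*}
which is singular at $z=\pm i/4$. Hence $\rho\le\frac14$.
\end{proof}

\subsection{The BGW phase function}
Let $0\le s\le\frac45$, and let $\mu$ be a probability measure on $|y|\le s$. Put
\begin{equation}\label{eqn:Phase}
\omega=(1+y)^{-1/2},\qquad\kappa=\int\omega\,\mathrm d\mu,\qquad\Phi(w)=2\int\big(w\omega-\artanh w\omega\big)\,\mathrm d\mu.
\end{equation}
Note that $|\arg\omega|\le\frac12\arcsin\frac45<\frac\pi6$.

We begin by locating $\omega$. Let $\varrho=|1+y|$, $k=\sqrt{1-s^2}$ and $U=\Re\sqrt{1+y}$. The condition $|y|\le s$ says that $4U^2\ge\varrho^2+2\varrho+k^2$. Therefore
\begin{equation*}
(2+2k)U^2-(\varrho+k)^2\ge\tfrac12(1-k)\big(s^2-(\varrho-1)^2\big)\ge0.
\end{equation*}
This means that $\sqrt{1+y}$ lies in the disc with diameter $[\sqrt{1-s},\sqrt{1+s}]$. Inverting,
\begin{equation}\label{eqn:Disc}
|\omega|^2\le(\omega_++\omega_-)\Re\omega-\omega_+\omega_-,\qquad\omega_\pm=(1\mp s)^{-1/2}.
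\end{equation}
In particular $\omega_-\le\Re\omega\le\omega_+$.

If $\xi=\Re u>0$, then $2\Re\artanh u=\artanh\frac{2\xi}{1+|u|^2}$, with the value $+\infty$ at $u=1$. Consequently
\begin{equation}\label{eqn:Eye}
\Re\artanh u-\xi\quad\text{has the sign of}\quad h(\xi^2)-|u|^2/\xi^2,
\end{equation}
where
\begin{equation*}
h(\xi^2)=\frac{2\xi\coth2\xi-1}{\xi^2}=\sum_{j\ge1}\frac8{4\xi^2+j^2\pi^2}.
\end{equation*}
The function $h$ is decreasing and convex, and $h(0)=\frac43$. We also have $h(\xi^2)-1=\xi^{-2}(\coth\xi-\xi)(\xi-\tanh\xi)$. By \eqref{eqn:Laplace}, the tangent line to $h$ at $X_*^2$ therefore gives
\begin{equation}\label{eqn:Tangent}
h(t)\ge1+\frac{\lambda^2}{2(1+\lambda^2)}(1+\lambda^2-t).
\end{equation}

\begin{thm}\label{thm:Phase}
We have $\Re\Phi>0$ on the rays $\arg w=\pm\frac\pi3$. If $s|\kappa|^2<\lambda^2$, then $\Re\Phi(\tau)<0$ for all $0<\tau\le1$.
\end{thm}

\begin{proof}
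On the rays, $u=w\omega$ satisfies $\frac\pi6<|\arg u|<\frac\pi2$. So $|u|^2/\xi^2>\frac43$, and the first claim follows from \eqref{eqn:Eye}.

For the second claim put $X=\Re\kappa$, so that $sX^2<\lambda^2$ and $\omega_-\le X\le\omega_+$. We use the bounds $0.66<\lambda<\frac23$. By \eqref{eqn:Disc},
\begin{equation*}
2\Re\artanh\tau\omega\ge T(\Re\omega),\qquad T(\xi)=\artanh\frac{2\tau\xi}{1-\tau^2\omega_+\omega_-+\tau^2(\omega_++\omega_-)\xi}.
\end{equation*}
Here $T(\xi)$ is the value of the left side at a point with real part $\xi$ on the boundary of the disc \eqref{eqn:Disc}.

\emph{Case 1: $\tau^2\omega_+\omega_-\ge1$.} Then $T$ is convex on $[\omega_-,\omega_+]$, and Jensen's inequality gives $\Re\Phi(\tau)\le2\tau X-T(X)$. By \eqref{eqn:Eye} and the monotonicity of $h$, it suffices to show that
\begin{equation}\label{eqn:CaseOne}
(\omega_+/X-1)(1-\omega_-/X)<h(X^2)-1.
\end{equation}
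From $\omega_-\le X\le\omega_+$ we get $|X^2-1|\le sX^2<\lambda^2$. Hence $a=\sqrt{X^2-\lambda^2}$ lies in $(0,1)$, and $b=\sqrt{X^2+\lambda^2}>1$. We have $\omega_+/X<1/a$, $\omega_-/X>1/b$, and $b^2-1=a^2+2\lambda^2-1\le2\lambda^2a^2$. The left side of \eqref{eqn:CaseOne} is thus at most
\begin{equation*}
\frac{(1-a^2)(b^2-1)}{a(1+a)b(1+b)}\le\frac{2\lambda^2(1-a^2)}{(1+1/a)(b^2+b)}.
\end{equation*}
From $b^2=a^2+2\lambda^2$ we get $b^2\ge1.86a$ and $b\ge0.7a+0.66$. By the Cauchy-Schwarz inequality,
\begin{equation*}
(1+1/a)(b^2+b)\ge\big(\sqrt{0.66}+\sqrt{2.56}\big)^2>5.8>4(1+\lambda^2).
\end{equation*}
Since $1-a^2=1+\lambda^2-X^2$, the inequality \eqref{eqn:Tangent} now yields \eqref{eqn:CaseOne}.

\emph{Case 2: $\tau^2\omega_+\omega_-<1$.} Then $T$ is increasing, so $T\ge2\artanh\tau\omega_-$, and we are done if $\tau\omega_->\tanh\tau X$. Otherwise, the inequality $\coth^2x>x^{-2}+\frac23$ gives
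\begin{equation*}
\tfrac23\tau^2<1+s-X^{-2}.
\end{equation*}
As $X^{-2}\ge\max(\frac94s,1-s)$, we obtain $\tau^2<\frac32-\frac{15}8s$ and $\tau^2<3s$. Averaging these with weights $\frac89$ and $\frac19$ gives the first of the two bounds
\begin{equation}\label{eqn:CaseTwo}
\tfrac34\tau^2<1-s,\qquad\qquad\tfrac34\tau^2<\tfrac34-s^2\quad\text{if }s\ge\tfrac12.
\end{equation}
The second holds because $s^2-\frac{45}{32}s+\frac38<0$ on $[\frac12,\frac45]$.

We show that in this situation the integrand of $\Re\Phi(\tau)$ is negative at every $y$. The inequality $x(2+\cosh x)\ge3\sinh x$ for $x\ge0$ is equivalent to $\artanh t\ge3t/(1+2\sqrt{1-t^2})$. Hence, for $u=\tau\omega$,
\begin{equation*}
\Re\artanh u\ge\frac{3\Re u}{1+|u|^2+2|1-u^2|}.
\end{equation*}
It is enough that the denominator be less than $3$, that is, $2|1+y-\tau^2|<2\varrho-\tau^2$. The right side is positive by \eqref{eqn:CaseTwo}, since $\varrho\ge1-s$. After squaring, the condition becomes
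\begin{equation*}
\tfrac34\tau^2<\varrho^2-\varrho+1-|y|^2.
\end{equation*}
The right side is always at least $\frac34-s^2$, and it is at least $1-s$ when $s\le\frac12$. So the condition follows from \eqref{eqn:CaseTwo}.
\end{proof}

\section{Large $N$}
In this section we prove Theorem \ref{thm:Main}. We first show that nonvanishing alone implies the full expansion, with no loss of radius. We then prove the lower bounds on $\varepsilon_2$ and $\varepsilon_1$, and finally the upper bounds.

\subsection{Reduction to nonvanishing}
The following argument adapts the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}. It rests on Markov's inequality: a polynomial of degree at most $n$ on an interval of length $L$ satisfies $\sup|\psi'|\le2n^2L^{-1}\sup|\psi|$.

\begin{thm}\label{thm:Reduction}
Suppose that $I_N$ has no zero in $\D_N(\rho)$ for $N\ge N_0$. Then there are constants $C_k$ such that, for all $d\ge1$, all $\mu,\nu$, all eigenvalues in $\overline{\mathbb D}$ and all $N\ge N_0$,
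\begin{equation*}
\big|[z^d]F_k\big|\le C_kd^{16k}\rho^{-d},\qquad\bigg|[z^d]\Big(F_N-\sum_{g=0}^kN^{2-2g}F_{Ng}\Big)\bigg|\le C_kN^{-2k}d^{16k+16}\rho^{-d}.
\end{equation*}
\end{thm}

\begin{proof}
Put $K=\max(N_0,96)$ and $M_0=Kd^4$, and let $M\ge M_0$ be an integer. By \eqref{eqn:BC} and \eqref{eqn:Stable}, $|R_d(1/M)|\le C_\rho\rho^{-d}$ whenever $\mu,\nu$ are empirical measures of $M$ points.

Let $S$ be the supremum of $|R_d(1/M)|$ over all pairs $\mu,\nu$. Only the first $d$ moments enter, so by Carath\'eodory's theorem we may restrict to measures with at most $2d+1$ atoms. Round the weights down to multiples of $1/M$ and reassign the leftover mass to one atom. This gives an $M$-point empirical measure $\mu_M$ such that
\begin{equation*}
\mu=(1-t)\mu_0+t\mu_1,\qquad\mu_M=(1-t)\mu_0+t\mu_2,\qquad t=(2d+1)/M,
\end{equation*}
for some probability measures $\mu_0,\mu_1,\mu_2$. Do the same for $\nu$. Along a segment of pairs of measures, $R_d(1/M)$ is a polynomial of degree at most $2d$. By Markov's inequality, passing from $(\mu,\nu)$ to $(\mu_M,\nu_M)$ changes it by at most $16d^2tS\le S/2$. Hence $S\le2C_\rho\rho^{-d}$.

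Now fix $\mu,\nu$, and let $\psi$ be the polynomial \eqref{eqn:Denominator}. It is bounded by $2C_\rho\rho^{-d}$ at the points $1/M$ with $M\ge M_0$. Every point of $[0,1/M_0]$ is within $M_0^{-2}$ of one of these, and the Markov constant of this interval is $8d^4M_0\le M_0^2/2$. So $|\psi|\le4C_\rho\rho^{-d}$ on the whole interval. Applying Markov's inequality repeatedly to the Taylor coefficients at $0$, we get $|\psi|\le4eC_\rho\rho^{-d}$ on the complex disc $|\hbar|\le r_d=(8Kd^8)^{-1}$. The product in \eqref{eqn:Denominator} has modulus at least $\frac12$ on this disc. Therefore
\begin{equation*}
|R_d(\hbar)|\le8eC_\rho\rho^{-d},\qquad|\hbar|\le r_d.
\end{equation*}

Cauchy's estimate gives the first bound of the theorem. If $Nr_d\ge2$, then \eqref{eqn:Stable} applies, and Cauchy's estimate bounds the remainder by a constant times $N^2(Nr_d)^{-2k-2}\rho^{-d}$. If $Nr_d<2$, the same bound follows by estimating each term separately, using \eqref{eqn:BC} for $F_N$.
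\end{proof}

Summing over $d$ at a radius $\varepsilon<\rho$ proves the assertions of Theorem \ref{thm:Main} about the expansion. It remains to locate $\varepsilon_1$ and $\varepsilon_2$.

\subsection{Nonvanishing of the HCIZ integral}
Theorem \ref{thm:Growth} enlarges the zero-free polydisc but worsens the constant $c$. The planar gradient bound restores this constant, and we alternate the two steps.

\begin{thm}\label{thm:HCIZ}
$\varepsilon_2\ge\dfrac1{2(1+e)}$.
\end{thm}

\begin{proof}
Let $\rho_*$ be the supremum of those $\rho$ for which $\Reg(n,\rho n,n)$ holds for all large $n$. Then $\varepsilon_2\ge\rho_*$, and $\rho_*>0$ by Theorem \ref{thm:Base}. Suppose that $(1+e)\rho_*<\frac12$. Choose $\Lambda>e$ and $\delta>0$ with
\begin{equation}\label{eqn:Room}
\rho_*+\delta+\Lambda(1+\delta)^{\log\Lambda}\rho_*<\tfrac12.
\end{equation}

Let $0<\rho<\rho'<\rho_*$. For large $n$, the function $\phi=n^{-1}b_j\partial_{b_j}F_n$ is holomorphic on $\D_n(\rho')$, vanishes at $z=0$, and has real part at least $-1$. So $|[z^d]\phi|\le2\rho'^{-d}$. By \eqref{eqn:GradientLimit} and Theorem \ref{thm:Gradient}, it follows that $\phi-zb_jp(b_j;z,\nu,\mu)\to0$ uniformly on $\D_n(\rho)$. Thus $\|\phi\|_\rho\le\rho+o(1)$, and $\Reg(n,\rho n,\rho_*n)$ holds for all large $n$.

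For $n\le k\le(1+\delta)n$ put
\begin{equation*}
R_k=\rho n\,\Lambda^{\frac1{n+1}+\dots+\frac1k},\qquad c_k=\rho_*n+k-n.
\end{equation*}
If $k+1\le(1+\delta)n$, then \eqref{eqn:Room} gives $c_{k+1}+\Lambda R_k<k/2$. Since $c_{k+1}=c_k+1$, both hypotheses of Theorem \ref{thm:Growth} hold with $R'=\Lambda R_k$ and $c'=c_{k+1}$. By induction, $\Reg(k,R_k,c_k)$ holds throughout the range.

Given a large $k$, choose $n=\lceil k/(1+\delta)\rceil$. Then $c_k\le k$ and $R_k/k\to\rho(1+\delta)^{\log\Lambda-1}$. Hence $\rho_*\ge\rho(1+\delta)^{\log\Lambda-1}$. Letting $\rho\to\rho_*$ gives a contradiction, because $\log\Lambda>1$.
\end{proof}

\subsection{Nonvanishing of the BGW integral}
We turn a zero of $I_N^{(1)}$ into a nonzero solution of a homogeneous Riemann-Hilbert problem, and exclude it by the steepest descent method of Deift and Zhou, in the form given in \cite{DKMVZ}. The normalization \eqref{eqn:Normalization} below is the planar constraint of Br\'ezin and Gross \cite{BG}.

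\begin{thm}\label{thm:BGW}
If $0<\varepsilon<\lambda^2/4$, then $I_N^{(1)}$ has no zero in $\D_N(\varepsilon)$ for all large $N$.
\end{thm}

\begin{proof}
Suppose that $I_N^{(1)}$ vanishes at a point of $\D_N(\varepsilon)$.

\emph{Normalization.} Let $K(t)=N^{-1}\sum_j(1+tza_j)^{-1/2}$. For $\varepsilon|t|\le\frac45$, \eqref{eqn:Disc} gives $\Re K\ge\sqrt5/3$. On the boundary of this disc $|tK^2|\ge4/(9\varepsilon)>4$, since $\varepsilon<\frac19$. By Rouch\'e's theorem there is a $t$ inside with $tK(t)^2=4$. Put $y_j=tza_j$ and $s=\varepsilon|t|$, and define $\kappa=K(t)$ and $\Phi$ by \eqref{eqn:Phase}, with $\mu$ the empirical measure of the $y_j$. Then
\begin{equation}\label{eqn:Normalization}
zN^2a_j=\tfrac14N^2\kappa^2y_j,\qquad|y_j|\le s\le\tfrac45,\qquad s|\kappa|^2=4\varepsilon<\lambda^2.
\end{equation}
The pairs $(s,\mu)$ satisfying the last two conditions form a weakly compact set. All estimates below for $N\to\infty$ are uniform over it.

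By Lemma \ref{lem:Interpolation}, $P(y)=\prod_j(y_j-y)$ divides a nonzero entire function
\begin{equation*}
\Psi=f_0(y)\,\mathsf I_0+f_1(y)\sqrt y\,\mathsf I_1,\qquad\deg f_0\le\tfrac{N-1}2,\quad\deg f_1\le\tfrac{N-2}2.
\end{equation*}
Here and below the modified Bessel functions have argument $N\kappa\sqrt y$. On $\C\setminus(-\infty,0]$ define
\begin{equation*}
\Xi=\frac i\pi\big(f_0(y)\,\mathsf K_0-f_1(y)\sqrt y\,\mathsf K_1\big).
\end{equation*}
The continuation formulas for $\mathsf K_0,\mathsf K_1$ \cite[\S10.34]{DLMF} give $\Xi(e^{2\pi i}y)=\Xi(y)+\Psi(y)$.

\emph{The Riemann-Hilbert problem.} Let $w=\sqrt{1+y}$ and $w_j=\sqrt{1+y_j}$ be principal square roots, and put $E(w)=e^{-N\kappa w}\prod_j(w_j+w)$. Then
\begin{equation*}
E(w)E(-w)=P(y),\qquad E(-w)/E(w)=e^{N\Phi(w)}.
\end{equation*}
Define a row vector
\begin{equation*}
\mathbf v=\begin{cases}\big(\Psi E/P,\ \Xi/E\big),&|\arg w|<\frac\pi3,\\[2pt]\big((\Psi\mp\Xi)E/P,\ \Xi/E\big),&\frac\pi3<\pm\arg w<\frac\pi2.\end{cases}
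\end{equation*}
Let $\Sigma$ consist of the segment $(-1,0)$, the two rays $\arg(1+y)=\pm\frac{2\pi}3$, and the ray $(-\infty,-1)$, all oriented from left to right. Since $P$ divides $\Psi$ and $|\arg w_j|<\frac\pi3$, the vector $\mathbf v$ is holomorphic off $\overline\Sigma$. It is bounded near $-1$ and is $O(|\log|y||)$ near $0$. Direct substitution gives $\mathbf v_+=\mathbf v_-J$, where $J$ equals
\begin{equation}\label{eqn:Jumps}
\begin{pmatrix}1&e^{N\Phi}\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\e^{-N\Phi}&1\end{pmatrix},\qquad\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\end{equation}
on the segment, the two rays, and $(-\infty,-1)$, respectively.

We claim that, for fixed $N$,
\begin{equation}\label{eqn:Decay}
\mathbf v=O(|y|^{-3/4}),\qquad y\to\infty.
\end{equation}
Indeed, $|E|\asymp|y|^{N/2}|e^{-N\kappa\sqrt y}|$. The asymptotics of $\mathsf K_0,\mathsf K_1$ hold for arguments of phase less than $\frac{3\pi}2$ \cite[\S10.40]{DLMF}, and they bound $\Xi$ by a constant times $|y|^{N/2-3/4}|e^{-N\kappa\sqrt y}|$. In the two outer sectors $\Psi\mp\Xi=\mp\Xi(e^{\mp2\pi i}y)$, and the same asymptotics bound this by a constant times $|y|^{N/2-3/4}|e^{N\kappa\sqrt y}|$. That bound also holds for $\Psi$ in the central sector, where $\Re\kappa\sqrt y>0$ for large $y$ because $|\arg\kappa|<\frac\pi6$. This proves \eqref{eqn:Decay}.

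\emph{Parametrices.} Put $\varsigma=\operatorname{diag}(1,-1)$ and $S=\frac1{\sqrt2}\left(\begin{smallmatrix}1&i\\i&1\end{smallmatrix}\right)$. The matrix $M=w^{-\varsigma/2}S$ has the third jump in \eqref{eqn:Jumps} and is holomorphic elsewhere.

Near $w=0$ we have $\Phi=-\frac23w^3\int\omega^3\,\mathrm d\mu+O(w^5)$. The integral is bounded away from $0$, and its argument is at most $\frac32\arcsin\frac45<\frac\pi2$ in modulus. So on a disc $|1+y|\le\delta$ of fixed small radius, $\Phi=-\frac43\zeta^{3/2}$ defines a conformal coordinate $\zeta(y)$ with $|\arg(\zeta/w^2)|\le\phi_0$, for a constant $\phi_0<\frac\pi3$.

We use the standard Airy model matrix $\mathcal A(\zeta)$ of \cite[\S7]{DKMVZ}, normalized as follows. It has determinant $1$ and is the restriction of an entire matrix in each of the four sectors cut out by $\arg\zeta=0,\pm\frac{2\pi}3,\pi$. Its jumps are \eqref{eqn:Jumps} with $\Phi=0$, and
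\begin{equation*}
\mathcal A(\zeta)=\zeta^{-\varsigma/4}S\big(1+O(\zeta^{-3/2})\big)e^{-\frac23\zeta^{3/2}\varsigma},\qquad\zeta\to\infty.
\end{equation*}
The asymptotics of $\operatorname{Ai}$ are valid for $|\arg\zeta|<\pi$, so this formula persists uniformly when each sector is widened by $\phi_0$ on both sides. We may therefore place the jumps of $\mathcal A$ on the image of $\Sigma$. Then
\begin{equation*}
L=\big(N^{2/3}\zeta/w^2\big)^{\varsigma/4}\,\mathcal A(N^{2/3}\zeta)\,e^{-N\Phi\varsigma/2}
\end{equation*}
has the jumps \eqref{eqn:Jumps} in the disc and is bounded there together with its inverse. On the boundary circle, $L=M(1+O(1/N))$.

\emph{Conclusion.} Let $\mathbf r=\mathbf vL^{-1}$ inside the disc and $\mathbf r=\mathbf vM^{-1}$ outside. Then $\mathbf r$ is holomorphic off a fixed contour $\Sigma'$, consisting of the circle, the segment $[-1+\delta,0]$, and the parts of the two rays outside the circle. Let $J'$ be its jump matrix.

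On the circle, $J'-1=O(1/N)$. The function $\Re\Phi$ is upper semicontinuous in $(\mu,w)$ on the segment. It is continuous on the rays, and grows linearly at infinity there. By Theorem \ref{thm:Phase} and compactness, there is thus a constant $c>0$ with $\Re\Phi\le-c$ on the segment and $\Re\Phi\ge c|w|$ on the rays. Hence $\|J'-1\|_\infty=O(1/N)$ on all of $\Sigma'$, and $J'-1$ decays rapidly at infinity.

By \eqref{eqn:Decay}, $\mathbf r=O(|y|^{-1/2})$ at infinity, and its singularity at $0$ is at most logarithmic. Liouville's theorem shows that $\mathbf r$ is the Cauchy transform of its jump $\mathbf f=\mathbf r_-(J'-1)\in L^2(\Sigma')$. The boundary value of the Cauchy transform is a bounded operator on $L^2(\Sigma')$, so $\|\mathbf f\|_2\le O(1/N)\|\mathbf f\|_2$. For large $N$ this forces $\mathbf f=0$. Then $\mathbf r=0$ and $\Psi=0$, a contradiction.
\end{proof}

\subsection{Sharpness}
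Theorems \ref{thm:Reduction} and \ref{thm:Planar} together give $\varepsilon_2\le\frac14$.

For the BGW integral, take $d=\lfloor X_*N\rfloor$ in Lemma \ref{lem:Fieldless}. This is allowed for large $N$, since $1<X_*<2$. By Stirling's formula,
\begin{equation*}
\lim_{N\to\infty}\frac1N\log\big|[z^d]\log L_N\big|=2X_*-\log\frac{X_*+1}{X_*-1}+X_*\log\frac4{X_*^2-1}.
\end{equation*}
By \eqref{eqn:Laplace} the first two terms cancel, and $X_*^2-1=\lambda^2$. Thus
\begin{equation*}
\big|[z^d]\log L_N\big|=(4/\lambda^2)^d\,e^{o(N)}.
\end{equation*}
If $\varepsilon>\lambda^2/4$, this violates \eqref{eqn:BC} at radius $\varepsilon$ for every large $N$, so $L_N$ has a zero in $|z|\le\varepsilon$. Together with Theorems \ref{thm:Reduction}, \ref{thm:HCIZ} and \ref{thm:BGW}, this completes the proof of Theorem \ref{thm:Main}.

\end{document}
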